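# Limits on the magnetic moments of the d, s and b quarks from radiative B decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flavour-conserving dipole couplings of a down-type quark generate, at one loop, both transition moments and off-diagonal quark masses. Rediagonalizing the masses gives a $b\to s\gamma$ or $b\to d\gamma$ amplitude that is bilinear in these couplings and enhanced by $v/m_b$. This term allows us to bound the magnetic moment whatever the accompanying $Z$ and $W$ dipole couplings. For operators that are flavour diagonal at 3 TeV we find $|a_d|\le9.4\times10^{-7}$, $|a_s|\le6.5\times10^{-6}$ and $|a_b|\le3.3\times10^{-3}$, in both the linear and the non-linear effective Lagrangian.

## 1 Introduction

The magnetic moment of a quark tests whether it is point-like, but it can only be reached indirectly. Escribano and Massó [1] observed that gauge invariance ties it to a dipole coupling of the $Z$ boson, and bounded it with the LEP-I widths. Two operators contribute to each moment, and they took one at a time.

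Stronger limits have since come from the LHC [2,3] and, for the $b$ quark, from the $B\to X_s\gamma$ rate [4,5]. Aebischer and Kumar [6] showed at leading-logarithmic order that strange-quark dipoles also feed $b\to s\gamma$, and that the rediagonalization of the running Yukawa matrix must be included. These flavour effects are linear in the operator coefficients and leave one combination essentially free. When both operators are present, the moment is therefore limited by the much less sensitive collider data.

Our aim is to close this direction. The $W$ dipole coupling generates an off-diagonal quark mass that is not proportional to any down-type mass. The rotation that removes it is of order $1/m_b$, and it turns the magnetic moment into a transition moment. If the two operators are arranged to cancel for one photon helicity, they then show up in the other.

The ingredients are known. The anomalous dimensions are in [7], and the one-loop matching at linear order is in [4,8]. The mixing of dipoles into Yukawa-like operators was used for Higgs-mediated flavour change in [9]. The alignment of dipole and mass matrices under renormalization was studied for leptons in [10]. To our knowledge, the use of the enhanced bilinear term to eliminate the $W$ coupling is new, as are the resulting limits.

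We define the non-standard anomalous moment $a_q$ of a quark of charge $Q_q=-1/3$ by

$$
\mathcal L=-\frac{eQ_q\,a_q}{4m_q}\,\bar q\,\sigma^{\mu\nu}q\,F_{\mu\nu}\equiv D_q\,\bar q\,\sigma^{\mu\nu}q\,F_{\mu\nu}. \tag{1}
$$

The covariant derivative is $\partial_\mu+ieQA_\mu$, with the same sign for the other gauge fields. Masses and moments are $\overline{\rm MS}$ quantities at $\mu_0=160$ GeV.

Section 2 derives the flavour-changing amplitudes in the linear effective Lagrangian, and section 3 extracts the limits. Section 4 treats the non-linear case, and section 5 contains our conclusions.

## 2 Quark moments in the linear effective Lagrangian

For $q=d,s$ or $b$, the dimension-six operators that contribute to $a_q$ are

$$
\mathcal L_{\rm eff}=C_B\,\bar Q\sigma^{\mu\nu}q_R\,\Phi\,B_{\mu\nu}+C_W\,\bar Q\sigma^{\mu\nu}\tau^a q_R\,\Phi\,W^a_{\mu\nu}+{\rm h.c.}, \tag{2}
$$

where $Q=(\sum_kV_{kq}^*u_{kL},\,q_L)$. We take $C_B$ and $C_W$ real. After symmetry breaking,

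$$
\mathcal L_{\rm eff}\supset\frac{v}{\sqrt2}\,\bar q_L\sigma^{\mu\nu}q_R\,(C_\gamma F_{\mu\nu}-C_ZZ_{\mu\nu})+vC_W\sum_kV_{kq}\,\bar u_{kL}\sigma^{\mu\nu}q_R\,W^+_{\mu\nu}+{\rm h.c.}, \tag{3}
$$

with $C_\gamma=c_wC_B-s_wC_W$ and $C_Z=s_wC_B+c_wC_W$. Hence

$$
D_q=\frac{v\,C_\gamma}{\sqrt2},\qquad a_q=\frac{6\sqrt2\,m_qv}{e}\,C_\gamma . \tag{4}
$$

We assume that at the scale $\Lambda$ of the new physics, in the basis where the down-type Yukawa matrix is diagonal, Eq. (2) is the only addition to the Standard Model (SM). The ratio $C_W/C_B$ is arbitrary. Thus we allow any cancellation between the two operators, but none against independent flavour-changing couplings.

### One-loop terms

Let

$$
\lambda_{ij}=V_{ti}^*V_{tj},\qquad x=\frac{m_t^2}{M_W^2},\qquad y_t^2=\frac{2m_t^2}{v^2}=\frac{g^2x}{2},\qquad \ell=\ln\frac{\Lambda^2}{M_W^2}.
$$

We work in the 't Hooft–Feynman gauge and subtract in $\overline{\rm MS}$ at the scale $\Lambda$, where the off-diagonal couplings vanish. We neglect $m_u$, $m_c$ and corrections of relative order $m_b^2/M_W^2$.

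Besides the SM penguin, integrating out the top quark and the $W$ gives the following terms for $i\ne j$:

$$
\lambda_{ij}\Big[A\,\bar d_{iL}\,i\gamma^\mu\partial_\mu d_{jL}-(S\,m_j-\Delta_j)\,\bar d_{iL}d_{jR}+(S\,D_j+P_j)\,\bar d_{iL}\sigma^{\mu\nu}d_{jR}\,F_{\mu\nu}\Big]. \tag{5}
$$

The gauge completion of the first term and the conjugates of the other two are understood. We now determine $A$, $S$, $\Delta_j$ and $P_j$.

The coefficients $A$ and $S$ belong to the SM self-energy. The Goldstone coupling is $G^+V_{tj}(y_t\bar t_Rd_{jL}-y_j\bar t_Ld_{jR})$. The Goldstone and $W$ loops, with CKM unitarity, give

$$
16\pi^2A=y_t^2\,b_1(x)+g^2\,[b_1(x)-b_1(0)],\qquad 16\pi^2S=y_t^2\,b_0(x), \tag{6}
$$

where $b_n(x)=\int_0^1du\,u^n\{\ell-\ln[u+(1-u)x]\}$. Explicitly,

$$
b_0=\ell+1-\frac{x\ln x}{x-1},\qquad b_1=\frac\ell2-\frac{x^2\ln x}{2(x-1)^2}+\frac{3x-1}{4(x-1)} .
$$

Only one combination will survive:

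$$
\delta\equiv S-\frac A2=\frac{m_t^2}{8\pi^2v^2}\,k,\qquad k=\frac34\,\ell+\frac{5x-11}{8(x-1)}-\frac{3x(x-2)}{4(x-1)^2}\ln x . \tag{7}
$$

The mass term $\Delta_j$ comes from a single diagram at zero external momentum. The quark $d_{jR}$ turns into an up-type quark at the $W$ dipole vertex of Eq. (3), and the $W$ ends on an ordinary gauge vertex. With loop momentum $p$, the two vertices are $2vC_W\sigma^{\mu\nu}p_\mu$ and $-ig\gamma^\rho/\sqrt2$. In $n=4-2\epsilon$ dimensions,

$$
\gamma_\nu\,(\gamma\cdot p)\,\sigma^{\mu\nu}p_\mu=i(n-1)\,p^2 .
$$

Summing over the three up-type quarks, we obtain

$$
i\Delta_j=\sqrt2\,gvC_W\,(n-1)\int\!\frac{d^np}{(2\pi)^n}\,\frac{p^2}{p^2-M_W^2}\left[\frac1{p^2-m_t^2}-\frac1{p^2}\right].
$$

The integral equals $im_t^2\,(1/\bar\epsilon+b_0)/16\pi^2$, where $1/\bar\epsilon$ is the $\overline{\rm MS}$ pole. Multiplying by $3-2\epsilon$ and subtracting the pole gives

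$$
\Delta_j=\frac{3\sqrt2\,M_Wm_t^2}{8\pi^2}\,h\,C_W,\qquad h=\ell+\frac13-\frac{x\ln x}{x-1}. \tag{8}
$$

No down-type mass appears in Eq. (8), because the dipole vertex supplies the chirality flip. The logarithms in Eqs. (7) and (8) correspond to the terms $-\frac32Y_uY_u^\dagger Y_d$ and $-12g\,Y_uY_u^\dagger C_W$ in the beta functions of the Yukawa coupling and of the dimension-six Yukawa operator [7].

Consider next the photon vertex. In a flavour-changing one-loop diagram with the $B$ operator, the field $B_{\mu\nu}$ must be the external photon. The operator is then the Yukawa interaction with $-y_jd_{jR}$ replaced by $C_B\sigma^{\mu\nu}B_{\mu\nu}d_{jR}$. Its vertex correction is therefore the same factor $S$ that multiplies $m_j$. The remainder $P_j$ in Eq. (5) is consequently proportional to $C_W$ alone, with a coefficient that does not depend on the external flavours.

We shall see below that $P_j$ is the whole on-shell $b_R\to s_L\gamma$ amplitude at linear order, for $m_s=0$. That amplitude, including off-diagonal field renormalization, was computed by Grzadkowski and Misiak and by Drobnak, Fajfer and Kamenik [4]. The coupling $g_L/V_{tb}^*$ of the former is our $\sqrt2v^2C_W$, so that

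$$
P_j=\frac{\sqrt2\,eM_W}{8\pi^2}\,f_7\,C_W,\qquad
f_7=\frac x2\,\ell+\frac{-3x^4+16x^3-12x^2+2x}{6(x-1)^3}\ln x+\frac{6x^3-31x^2+19x}{12(x-1)^2}. \tag{9}
$$

The gluonic transition moment follows on replacing $ef_7$ by $g_sf_8$, with

$$
f_8=\frac{2x^3-6x^2+x}{2(x-1)^3}\ln x+\frac{x^2+5x}{4(x-1)^2}. \tag{10}
$$

The conventions can be checked at large $x$, where the Goldstone loop dominates. The $G^+\gamma$ vertex of Eq. (2) carries $c_wC_B+s_wC_W=C_\gamma+2s_wC_W$, so $P_j\to\sqrt2\,v\,s_wC_W\,S$. This gives $f_7\to\frac x2[\ln(\Lambda^2/m_t^2)+1]$, which agrees with Eq. (9) in sign, logarithm and constant.

### Rotation to the mass eigenstates

The rescaling $d_L\to(1-\lambda A/2)\,d_L$ normalizes the kinetic term. The off-diagonal masses become $\lambda_{ij}N_j$, where

$$
N_j=\delta\cdot m_j-\Delta_j ,
$$

and the off-diagonal dipoles become $\lambda_{ij}(\delta\cdot D_j+P_j)$.

We now rotate $d_{L,R}\to(1+\theta^{L,R})\,d_{L,R}$, with $\theta^{L,R}$ antihermitian. The masses are diagonal when $\lambda_{ij}N_j-\theta^L_{ij}m_j+m_i\theta^R_{ij}=0$ for all $i\neq j$. The solution is

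$$
\theta^L_{ij}=\lambda_{ij}\,\frac{m_jN_j+m_iN_i}{m_j^2-m_i^2},\qquad
\theta^R_{ij}=\lambda_{ij}\,\frac{m_iN_j+m_jN_i}{m_j^2-m_i^2}. \tag{11}
$$

The physical coefficient of $\bar d_{iL}\sigma^{\mu\nu}d_{jR}F_{\mu\nu}$ is then

$$
\mathcal D_{ij}=\lambda_{ij}(\delta\cdot D_j+P_j)-\theta^L_{ij}D_j+D_i\,\theta^R_{ij}. \tag{12}
$$

For the decay $b\to q\gamma$, with $q=d$ or $s$, define

$$
X=\frac{\mathcal D_{qb}}{\lambda_{qb}\,\mathcal N},\qquad X'=\frac{\mathcal D_{bq}}{\lambda_{bq}\,\mathcal N},\qquad \mathcal N=\frac{e\,m_b}{8\pi^2v^2},\qquad r=\frac{m_q}{m_b}.
$$

These are the shifts of the usual Wilson coefficients $C_7$ and $C_7'$ at $\mu_0$. The decay rate depends on $C_7+0.24\,C_8$ [4], so we include the gluonic moment by the replacement $f_7\to f_7+0.24f_8$. This is a correction of 3–4%, and its dependence on the observable is immaterial.

It is convenient to introduce three positive constants,

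$$
F=\frac{\sqrt2\,v^2M_W}{m_b}\,(f_7+0.24f_8),\qquad K=\frac{\sqrt2\,v\,m_t^2}{e\,m_b}\,k,\qquad H=\frac{3v^3M_Wm_t^2}{e\,m_b^2}\,h . \tag{13}
$$

In units of $\mathcal N$, the quantities $P$, $2\delta\cdot D$ and $D\Delta/m_b$ are $FC_W$, $KC_\gamma$ and $HC_\gamma C_W$, respectively.

If the operators (2) belong to the **$d$ or $s$ quark**, Eq. (12) gives

$$
X'=FC_W+\frac{C_\gamma(K-rHC_W)}{1-r^2},\qquad X=\frac{C_\gamma(rK-HC_W)}{1-r^2}. \tag{14}
$$

If they belong to the **$b$ quark**, it gives, for $b\to s\gamma$,

$$
X=FC_W+\frac{C_\gamma(HC_W-r^2K)}{1-r^2},\qquad X'=-\frac{r\,C_\gamma(K-HC_W)}{1-r^2}. \tag{15}
$$

At linear order and for $r=0$, Eq. (15) reduces to $X=FC_W$. This is the identification used in Eq. (9).

The terms containing $H$ are of order $1/\Lambda^4$, and we should explain why they can be kept. They come from the mass denominator in Eq. (11). Relative to the linear terms they are of order $(v/m_b)\,v^2C_W$. Irreducible diagrams with two dipole insertions have no such denominator. Flavour-diagonal dimension-eight dipoles only redefine the couplings in Eq. (3), which we leave free.

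The first-order treatment of the rotation is also safe. With the inputs below, the part of each angle due to $\Delta_j$ is at most about $0.01\,|C_W|\,{\rm TeV}^2$. It is small whenever $v^2|C_W|\ll1$.

## 3 Limits on the magnetic moments

Equations (14) and (15) each express two measurable amplitudes in terms of two couplings. Our procedure is to bound the amplitudes and then eliminate $C_W$. All numbers follow by direct evaluation of the displayed formulae.

We use $v=246$ GeV, $M_W=80.4$ GeV, $e=0.314$ and $s_w=0.48$. The masses at $\mu_0$ are $m_t=163$ GeV, $m_b=2.75$ GeV, $m_s=51$ MeV and $m_d=2.6$ MeV. Then

$$
F=2.50\,(2.055\,\ell+0.69)\ {\rm TeV}^2,\quad K=10.7\,(0.75\,\ell-0.57)\ {\rm TeV}^2,\quad H=40.2\,(\ell-1.53)\ {\rm TeV}^4 .
$$

Our reference scale is $\Lambda=3$ TeV, as in [5]. In the units above,

$$
(F,K,H)=(38.9,\ 52.0,\ 229). \tag{16}
$$

For $\Lambda=1$ TeV the values are $(27.6,\ 34.4,\ 141)$. The coefficients at $\mu_b\simeq m_b$ are obtained by multiplying $X$ and $X'$ by $[\alpha_s(\mu_0)/\alpha_s(\mu_b)]^{16/23}=0.62$.

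We impose the following measurements, each at two standard deviations.

**1) The photon polarization in $b\to s\gamma$.** LHCb finds $A_T^{(2)}=0.11\pm0.10\pm0.02$ in $B^0\to K^{*0}e^+e^-$ at very low dilepton mass [11]. At the photon pole $A_T^{(2)}=2\rho/(1+\rho^2)$, with $\rho=C_7'/C_7$. Solutions in which $C_7$ nearly vanishes or changes sign are excluded by $b\to s\ell^+\ell^-$ data [12]. Hence $|\rho|\le0.16$, which for $C_7(\mu_b)=-0.30$ means $|X'|\le0.08$. We widen this to $0.11$ as an allowance for the shift in $C_7$, the finite dilepton mass, the small SM right-handed amplitude and non-local hadronic terms.

**2) The inclusive $b\to s\gamma$ rate.** The measured and predicted branching ratios are $(3.49\pm0.19)\times10^{-4}$ and $(3.54\pm0.14)\times10^{-4}$ [13]. Their ratio is $0.986\pm0.066$, to be compared with

$$
1-2.3\,X+1.7\,(X^2+X'^2).
$$

The linear coefficient is that of [4], normalized to the present prediction. The quadratic one, which matters little, is taken from the $b\to d\gamma$ formula below. Together with 1) this gives

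$$
|X|\le0.08,\qquad |X'|\le0.11\qquad(b\to s). \tag{17}
$$

**3) The $b\to d$ rates.** With $y=0.62X$ and $y'=0.62X'$, Tables III and IV of [14] give

$$
10^5\,\mathcal B(B\to X_d\gamma)=1.77-6.17y+7.66\,(y^2+y'^2),
$$

$$
10^9\,\mathcal B(B_s\to\bar K^{*0}\mu^+\mu^-)=45.96+7.81y-15.85y'+47.92\,(y^2+y'^2)-9.18\,yy' .
$$

The measured values quoted there are $1.41\pm0.57$ and $29\pm11$. Adding theoretical errors of $0.27$ and $6$ in quadrature, the upper limits are $2.67$ and $54.1$.

The first expression equals $0.53+7.66\,[(y-0.40)^2+y'^2]$, so $|y'|\le0.53$ and $y\ge-0.13$. The minimum of the second over $y'$ is $44.65+6.29y+47.48y^2$, so $y\le0.385$. Therefore

$$
|X|\le0.62,\qquad |X'|\le0.86\qquad(b\to d). \tag{18}
$$

Each of Eqs. (17) and (18) combines two $2\sigma$ conditions, so its nominal coverage is at least 90%.

### The down and strange quarks

Equation (14) implies $X'-rX=FC_W+KC_\gamma$. Solving for $C_W$ and substituting in the expression for $X$, we find

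$$
\boxed{\;K\,C_\gamma^2-\Big(X'-rX-\frac{rKF}{H}\Big)\,C_\gamma=(1-r^2)\,\frac FH\,X\;} \tag{19}
$$

This relation contains only the magnetic moment and the two radiative amplitudes. When the operators cancel in $X'$, the moment reappears quadratically in $X$, which interferes with the SM amplitude.

Let $\bar X$ and $\bar X'$ be the upper limits on $|X|$ and $|X'|$. Equation (19) gives $C_\gamma^2-2p\,|C_\gamma|\le F\bar X/(HK)$, and so

$$
|C_\gamma|\le p+\sqrt{p^2+\frac{F\bar X}{HK}},\qquad p=\frac{\bar X'+r\bar X}{2K}+\frac{rF}{2H}. \tag{20}
$$

For the strange quark, $r=0.0185$, $p=2.6\times10^{-3}\ {\rm TeV}^{-2}$ and $F\bar X/(HK)=2.6\times10^{-4}\ {\rm TeV}^{-4}$. This gives $|C_\gamma|\le0.019\ {\rm TeV}^{-2}$.

For the down quark, $p=8.4\times10^{-3}\ {\rm TeV}^{-2}$ and $F\bar X/(HK)=2.0\times10^{-3}\ {\rm TeV}^{-4}$. This gives $|C_\gamma|\le0.054\ {\rm TeV}^{-2}$.

Since $\mathcal D_{ij}$ involves only the couplings of flavours $i$ and $j$, both limits hold when all four $d$ and $s$ operators are present together.

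### The bottom quark

Equation (15) implies

$$
X-rX'=(F+HC_\gamma)\,C_W . \tag{21}
$$

The left side is at most $0.082$ in magnitude, and $F/H=0.170\ {\rm TeV}^{-2}$. Suppose that $|C_\gamma|\ge0.18\ {\rm TeV}^{-2}$. Then

$$
H|C_W|\le\frac{0.082}{|C_\gamma|-F/H}\le8.2\ {\rm TeV}^2 .
$$

The second relation in Eq. (15) now requires

$$
|X'|\ge0.0185\times0.18\times(52.0-8.2)>0.14 ,
$$

which contradicts Eq. (17). Hence $|C_\gamma|<0.18\ {\rm TeV}^{-2}$.

The bilinear term is essential here too. Both amplitudes vanish at $C_\gamma=-F/H$, $C_W=K/H$, a solution that a linear analysis misses. For $\ell\to\infty$ it lies at $a_b=-2m_b^2/M_W^2$. Better measurements of $X$ and $X'$ alone therefore cannot lower our limit on $|a_b|$ appreciably.

Using Eq. (4), our results for $\Lambda=3$ TeV and arbitrary $C_W/C_B$ are

$$
\boxed{\;|a_d|\le9.4\times10^{-7},\qquad |a_s|\le6.5\times10^{-6},\qquad |a_b|\le3.3\times10^{-3}\;} \tag{22}
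$$

These are one-loop limits. The main omitted effect is the running of $y_t$ and of the operators between $\Lambda$ and $\mu_0$, which we estimate at up to 20% in $F$, $K$ and $H$. The limits depend on these constants essentially through $(F/HK)^{1/2}$, $F/H$ and $1/K$, so this uncertainty is not amplified by a cancellation.

### Comparison with other limits

Table 1 compares our results with earlier ones. We use $C_\gamma$, which does not depend on the choice of quark masses.

| Quark | This work, $\Lambda=3$ TeV | This work, $\Lambda=1$ TeV | LEP-I [1] | Later limits, both operators present |
|---|---|---|---|---|
| $d$ | 0.054 | 0.073 | 1.1 | 0.14 [2] |
| $s$ | 0.019 | 0.025 | 1.1 | weaker than 0.14 [2] |
| $b$ | 0.18 | 0.22 | 1.1 | order 1 or weaker [3,5] |

*Table 1: Upper limits on $|C_\gamma|$ in ${\rm TeV}^{-2}$. The LEP-I entries are at 68% CL and assume $C_B=0$.*

The LEP-I entries follow from the limit $(v^2C_W)^2\le1.93\times10^{-2}$ of [1].

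The Drell–Yan analysis [2] gives $|F_{d\gamma}|/\Lambda^2\le0.91\ {\rm TeV}^{-2}$ at 95% CL, and $|C_\gamma|=e|F_{d\gamma}|/2\Lambda^2$. It assumes equal $d$ and $s$ couplings, and its limit on the strange quark alone would be weaker. Under its own assumption of equal couplings our limit is $0.019\ {\rm TeV}^{-2}$, seven times stronger.

For the $b$ quark, Ref. [5] finds that the $B\to X_s\gamma$ rate leaves one direction open. Its $R_b$ limits restrict only $C_Z$, to the range from $-3.0$ to $0.5\ {\rm TeV}^{-2}$. Drell–Yan limits on dipoles involving the $b$ quark are of order $1\ {\rm TeV}^{-2}$ or weaker [3].

We differ from [5] on one point. That paper obtains $|C_B|\lesssim0.005\ {\rm TeV}^{-2}$ from the rate when $C_W=0$, whereas in Eq. (15) the $B$ operator alone hardly contributes to $X$. A limit of that size does follow if $\delta$ is dropped from $N_j$. This amounts to aligning the operators with the low-energy SM mass basis instead of the Yukawa matrix at $\Lambda$. We have not established that this is the origin of the difference.

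Our argument also works with that alignment. Setting $N_j=-\Delta_j$ in Eqs. (11) and (12) and eliminating $C_W$ gives

$$
\tfrac12KC_\gamma^2-(X'-rX)\,C_\gamma=(1-r^2)\,\frac FH\,X\qquad(d,\ s),
$$

$$
\tfrac12KC_\gamma^2-\Big(X-\frac{X'}r\Big)\,C_\gamma=-(1-r^2)\,\frac FH\,\frac{X'}r\qquad(b).
$$

The limits for $d$, $s$ and $b$ become $0.082$, $0.025$ and $0.34\ {\rm TeV}^{-2}$. They still improve on the last column of Table 1.

## 4 The non-linear effective Lagrangian

In the non-linear realization the Goldstone bosons are collected in $\Sigma=\exp(i\xi^a\tau^a/v)$. Let $\chi=\Sigma\,(0,1)^T$ and $\hat W_{\mu\nu}=\tau^aW^a_{\mu\nu}$. There are now three dipole operators for each quark:

$$
\bar Q\chi\,\sigma^{\mu\nu}q_R\,B_{\mu\nu},\qquad
\bar Q\,\hat W_{\mu\nu}\chi\,\sigma^{\mu\nu}q_R,\qquad
\bar Q\chi\,\sigma^{\mu\nu}q_R\,\big(\chi^\dagger\hat W_{\mu\nu}\chi\big). \tag{23}
$$

The first two correspond to those used in [1]. With the third, $C_\gamma$, $C_Z$ and $C_W$ in Eq. (3) are independent. A magnetic moment can then exist with no $Z$ or $W$ dipole coupling at all, and the tree-level gauge boson widths say nothing about it.

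Our limits are unaffected. Every flavour-changing loop in Eq. (5) contains an up-type quark and a charged boson, and none contains a $Z$ or a Higgs boson. The vertices with one charged boson that come from the first two operators are those of Eq. (2), with $\Phi$ replaced by $v\chi/\sqrt2$. These operators therefore give the amplitudes already found.

In the third operator, $\chi^\dagger\hat W_{\mu\nu}\chi$ is a gauge-invariant neutral field strength, and charged bosons enter it only in pairs. If such a pair closes on itself, the loop conserves flavour. If it attaches to the quark line, the diagram has two loops. At one loop this field strength can thus only supply the external photon, and it acts exactly like $B_{\mu\nu}$. It contributes to $D_q$, but not to $P_q$ or $\Delta_q$.

Equations (14) and (15) therefore hold unchanged, with $C_\gamma$ and $C_W$ defined by Eq. (3) and with $C_Z$ arbitrary. The natural scale of this realization is $4\pi v\simeq3$ TeV. Under the same assumption of flavour-diagonal couplings at that scale, the limits are those of Eq. (22).

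## 5 Conclusions

A magnetic moment of a down-type quark induces radiative $B$ decays at one loop. Once the induced quark mass mixing is included, no choice of the $Z$ and $W$ dipole couplings can hide a large moment from both photon helicities.

The resulting limits on the photon couplings of $d$, $s$ and $b$ are about 20, 60 and 6 times stronger than those of [1], and they do not require taking one operator at a time. They also improve on the best later limits we know that allow both operators. The gain is a factor of about 2.5 for $d$, at least 7 for $s$, and roughly 5 or more for $b$. The same numbers hold in the linear and non-linear realizations.

Unlike collider limits, ours can be evaded by tuning independent flavour-changing couplings against the loop, or $b$-quark dipoles against light-quark ones. The method relies on the top quark in the loop, so it gives no improvement for up-type quarks or leptons. We have not considered electric moments, for which low-energy searches are more sensitive [15].
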